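# A short proof of invariance for the Lobb–Watson refinement of Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lobb and Watson associated a triply graded vector space and two spectral sequences to an involutive link. We give a short proof that these are invariants. For each equivariant Reidemeister move, we apply their construction to the complex of morphisms between the two sides of the move. The resulting cohomology is one-dimensional, and its nonzero class gives an isomorphism respecting both filtrations. No formula for a Reidemeister map is needed, and the only complexes we simplify by hand have at most four resolutions.

## 1. The theorem

We work over $\mathbb F=\mathbb Z/2$. Let $\tau$ be the rotation of $S^3$ by $\pi$ about a great circle of the projection sphere $S^2$, called the *axis*. An *involutive link* is a $\tau$-invariant link not containing the axis. Links are oriented, with no condition relating the orientation to $\tau$. Two involutive links are *equivalent* if they are isotopic through involutive links. A generic involutive link has a *symmetric diagram* $D\subset S^2$, which is preserved by reflecting in the axis and exchanging over and under.

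Let $(C(D),d)$ be the Khovanov complex. It is a sum over states $v$, which assign $v_c\in\{0,1\}$ to each crossing $c$. The summand of $v$ has homological degree $i=|v|-n_-$, and its quantum grading $j$ is shifted by $|v|+n_+-2n_-$. Reflection permutes the resolutions and their circles, giving an involution $\tau$ of $C(D)$ that commutes with $d$. Put
$$\partial=d+1+\tau,\qquad H_\tau(D)=H(C(D),\partial).$$

Give a crossing weight $w_c=1$ if it is on the axis and $w_c=\frac12$ otherwise. The Lobb–Watson grading is
$$k(v)=\sum_c w_cv_c-\kappa,\qquad \kappa=\sum_c\kappa_c .$$
Here $\kappa_c=\frac12$ if $c$ is on the axis and $\tau$ preserves the orientations at $c$. For all other crossings, $\kappa_c=0$ if $c$ is positive and $\kappa_c=w_c$ if $c$ is negative.

Let $\mathcal F^a$ be the span of the summands with $i\le a$, and $\mathcal G^b$ the span of those with $k\ge b$. These induce filtrations of $H^j_\tau(D)$ for each $j$, and $\mathrm{Kh}_\tau^{i,j,k}(D)$ is the subquotient
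$$\frac{\mathcal F^i\cap\mathcal G^k}{(\mathcal F^{i-1}\cap\mathcal G^k)+(\mathcal F^i\cap\mathcal G^{k+1/2})}$$
of $H^j_\tau(D)$. Each filtration also gives a spectral sequence with bigraded pages, converging to $H_\tau(D)$. We index them as in [LW], so that
$$E^2_{\mathcal F}=H(C(D),d)=\mathrm{Kh}(D),\qquad E^2_{\mathcal G}=H(C(D),1+\tau).$$
The differential on $E^r_{\mathcal F}$ has $i$-degree $2-r$. The differential on $E^r_{\mathcal G}$ has $k$-degree $r-1$; those of non-integer degree vanish by Lemma 1 below.

**Theorem** (Lobb–Watson [LW, Theorem 1.1]). *Let $D$ and $D'$ be symmetric diagrams of equivalent involutive links.*

1. *There is a $j$-graded isomorphism $H_\tau(D)\to H_\tau(D')$ carrying each $\mathcal F^a$ onto $\mathcal F^a$ and each $\mathcal G^b$ onto $\mathcal G^b$. Hence $\mathrm{Kh}_\tau^{i,j,k}(D)\cong\mathrm{Kh}_\tau^{i,j,k}(D')$.*
2. *The bigraded spectral sequences of $D$ and $D'$ are isomorphic from $E^2_{\mathcal F}$ on and from $E^3_{\mathcal G}$ on.*

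### Earlier work

For each of the three mixed moves M1–M3, Lobb and Watson write down an $\mathcal F$-filtered map, correct it by an explicit homotopy to a $\mathcal G$-filtered map, and check the result on $E^3_{\mathcal G}$. For M3 this takes tables of more than 150 cobordisms on a twelve-crossing tangle.

Borodzik, Dai, Mallick and Stoffregen [BDMS1] prove invariance of a Borel complex, and of a "mixed complex" that also records $k$. They too analyse the moves explicitly, with a new argument for M3. We do not treat their finer invariants.

Sano [S1, S2] avoids explicit formulas by using the rigidity of simple tangles, and develops a local theory. His results concern the cone of $1+\tau$ and do not involve $\mathcal G$. For strongly invertible links, the single page $E^3_{\mathcal G}$ is an earlier invariant of Couture [C].

### What is new

The theorem is not new; the proof is. We show that rigidity also controls $\mathcal G$, once cobordisms are taken to be symmetric and are considered modulo norms. The two filtered maps, and the homotopy between them, then exist because one vector space is one-dimensional. This argument is the same for all eight moves. Its move-by-move input takes six Gaussian eliminations in total, none of them for M3.

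We use none of the invariance results above. The rigidity argument goes back to Khovanov [K] and Bar-Natan [BN1, §8]. Our treatment of M3 is a version of the categorified Kauffman trick [BN1, §4]. Taking invariants modulo norms is the classical Tate, or Brauer, construction.

## 2. Background

We quote three things.

### 2.1. Comparison of spectral sequences

Suppose a filtered chain map between finite-dimensional filtered complexes is an isomorphism on some page. Then it is an isomorphism on all later pages. It also induces an isomorphism on cohomology carrying each step of the filtration onto the corresponding step.

### 2.2. The moves

Draw the axis vertically. A *vertical* braid runs along the axis and a *horizontal* braid runs across it.

The equivariant Reidemeister theorem was stated in [LW] and is proved in full in [BDMS2, Theorem 1.1]. It says that symmetric diagrams of equivalent links are related by equivariant isotopies of $S^2$, the moves below, and their mirror images. (The I-move of [BDMS2] is an equivariant isotopy of $S^2$.)

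| Move | Description |
|---|---|
| IR1, IR2, IR3 | an ordinary Reidemeister move off the axis, together with its image under $\tau$ |
| R1 | adding a kink on the axis to an invariant arc |
| R2 | $1\leftrightarrow\sigma\sigma^{-1}$, as vertical 2-braids |
| M1 | $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$, as horizontal 3-braids |
| M2 | $\sigma\leftrightarrow\sigma\sigma^{-1}\sigma$, as horizontal 2-braids |
| M3 | $stst\leftrightarrow tsts$, as vertical 4-braids, where $s=\sigma_1\sigma_3$ and $t=\sigma_2$ |

To match these words with the usual pictures, recall that a generic diagram meets the axis in invariant branches and in crossings of two exchanged branches. There are five codimension-one events on the axis:

- an invariant branch acquires a cusp (R1);
- two exchanged branches become tangent to the axis (R2);
- two exchanged branches become perpendicular to the axis (M2);
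- a crossing passes an invariant branch (M1);
- a crossing passes another crossing (M3).

In the last event the four strands have heights $a,b,-b,-a$. The move is then $s^\alpha t^\beta s^\gamma t^\delta\leftrightarrow t^\delta s^\gamma t^\beta s^\alpha$, where $\alpha,\beta,\gamma,\delta$ are the signs of $a-b,\ a,\ a+b,\ b$. All eight possibilities follow from $stst=tsts$ by multiplying by $s^{-1}$ and $t^{-1}$ and cancelling, that is, by IR2 and R2. So the listed version suffices.

Each move replaces a symmetric tangle $T$ by a symmetric tangle $T'$ in a region $\Delta$. This region is either a symmetric disc or a pair of exchanged discs.

### 2.3. Bar-Natan's local theory

We use the dotted theory of [BN1, §11.2] and [BN2] over $\mathbb F$. The objects of the category $\mathcal C$ are formal sums of symbols $q^ma$, where $a$ is a crossingless tangle in $\Delta$ with $2n$ given endpoints. A morphism $q^ma\to q^{m'}b$ is a linear combination of dotted cobordisms satisfying
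$$\chi-n-2\,\#\{\text{dots}\}=m-m'.$$
The relations say that a sphere is $0$, a once-dotted sphere is $1$, two dots on one component give $0$, and necks may be cut. We need the following standard facts.

**(B1)** Morphism spaces have a basis consisting of unions of discs with at most one dot each, so they are finite-dimensional. In particular, $\operatorname{Hom}(a,a)=\mathbb F\cdot\mathrm{id}$ if $a$ has no closed circles. For the cup–cap tangle $e_r$, the space $\operatorname{Hom}(1,qe_r)$ is one-dimensional, spanned by the saddle, and $\operatorname{Hom}(qe_r,1)=0$.

**(B2)** The cube of resolutions of a tangle $T$ is a complex $[T]$ over $\mathcal C$. Gluing tangles tensors their complexes. The homotopy type of $[T]$ is invariant under ordinary Reidemeister moves. For a closed diagram, Khovanov's TQFT takes $[D]$ to $C(D)$. Suppressing the factor $q^{n_+-n_-}$, the braid generators have complexes
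$$[\sigma_r]=(1\to qe_r),\qquad[\sigma_r^{-1}]=(q^{-1}e_r\to1),$$
with $1$ in degree zero.

**(B3)** For a circle $O$ there is a *delooping* isomorphism $a\sqcup O\cong qa\oplus q^{-1}a$, given by cups and caps with and without dots. The inclusion of $qa$ is the undotted cup, and the projection to $q^{-1}a$ is the undotted cap. So a saddle merging $O$ into $a$ is an isomorphism on the first summand, and a saddle splitting off $O$ has invertible component in the second. An invertible component of a differential may be cancelled without changing the homotopy type. This is *Gaussian elimination*, and it is valid in any additive category.

## 3. Symmetric cubes

The construction of Section 1 applies to any *symmetric cube* $V$. By this we mean:

- a finite set $X$ with an involution $\tau$;
- a commutative cube of finite-dimensional vector spaces $V_v$, for $v\in\{0,1\}^X$, with edge maps $d_c$, where $d_c=0$ on $V_v$ if $v_c=1$;
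- an involution $\tau$ of $V=\bigoplus V_v$ with $\tau V_v=V_{\tau v}$ and $\tau d_c=d_{\tau c}\tau$.

Put $d=\sum d_c$ and $\partial=d+1+\tau$. Define $i$ and $k$ as before, up to chosen additive constants, giving weight $1$ to the fixed elements of $X$ and weight $\frac12$ to the others.

**Lemma 1** (compare [LW, §4]). *For a symmetric cube,*
$$E^2_{\mathcal G}(V)=\bigoplus_{v=\tau v}H(V_v,1+\tau).$$
*The differentials of non-integer $k$-degree vanish. The differential of degree one is induced by $\sum_o\prod_{c\in o}d_c$, where $o$ runs over the orbits of $\tau$ in $X$.*

*Proof.* If $v\ne\tau v$, then $1+\tau$ is acyclic on $V_v\oplus V_{\tau v}$. This gives the formula. The values of $k$ at symmetric vertices differ by integers, which gives the second claim.

Write $X=A\sqcup L\sqcup R$, where $A$ is the fixed set and $R=\tau L$. Correspondingly, $d=d_A+d_L+d_R$. Let $v=\tau v$, and let $x\in V_v$ be invariant. Then $(1+\tau)d_Lx=d_Lx+d_Rx$ and $d_L^2=0$, so
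$$\partial(x+d_Lx)=(d_A+d_Rd_L)x+d_Ad_Lx.$$
The last term has degree $k(v)+\frac32$. The first has degree $k(v)+1$, and its components at symmetric vertices are those stated. $\square$

This page has a local version. Write $\phi\mapsto\bar\phi$ for reflection of cobordisms. Let $\widehat{\mathcal C}$ be the additive category whose objects are sums of symbols $q^ma$ with $a$ symmetric, and whose morphism spaces are
$$\{\phi:\bar\phi=\phi\}\big/\{\psi+\bar\psi\}.$$
We call $\psi+\bar\psi$ a *norm*. Composing or gluing a norm with a symmetric morphism gives a norm, so composition and gluing are well defined. The spaces of dimension at most one in (B1) are unchanged in $\widehat{\mathcal C}$, because reflection acts trivially on them.

The symmetric resolutions of a symmetric tangle $T$ form a cube with one direction for each orbit of crossings. Each edge is a saddle on the axis or a pair of exchanged saddles. Keep the quantum shifts of $[T]$ and use $k$ as the homological degree. This defines a complex $\langle T\rangle$ over $\widehat{\mathcal C}$. Gluing tangles tensors these complexes, so a homotopy equivalence for a subtangle gives one for the whole tangle.

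For complexes, $\operatorname{Hom}$ will denote the complex of morphisms of all homological degrees. These morphisms always preserve the quantum degree.

**Proposition 2.** *Let $T$ and $T'$ be the two sides of a move. Each of the complexes*
$$\operatorname{Hom}_{\mathcal C}([T],[T'])\qquad\text{and}\qquad\operatorname{Hom}_{\widehat{\mathcal C}}(\langle T\rangle,\langle T'\rangle)$$
*has one-dimensional cohomology, spanned by a homotopy equivalence of degree zero.*

We prove this in Section 5, after deducing the theorem from it.

## 4. Proof of the theorem

An equivariant isotopy of $S^2$ identifies the complexes with all their structure. So suppose that $D'$ is obtained from $D$ by one move, replacing $T$ by $T'$. Put
$$M=\operatorname{Hom}_{\mathcal C}([T],[T']).$$

This is itself a symmetric cube. Its directions are the crossings of $T$ and of $T'$. The morphisms from the state $v$ to the state $v'$ sit at the vertex $(1-v,v')$, in degrees $i(v')-i(v)$ and $k(v')-k(v)$. The edge maps are composition with saddles, and the involution is reflection. Thus
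$$\partial\phi=d\phi+\phi d+\phi+\bar\phi .$$

**One class with two representatives.** By definition, $E^2_{\mathcal F}(M)$ is the cohomology of the first complex in Proposition 2. By Lemma 1, $E^2_{\mathcal G}(M)$ is the second complex, so $E^3_{\mathcal G}(M)$ is its cohomology. Hence $E^2_{\mathcal F}(M)$ and $E^3_{\mathcal G}(M)$ are both one-dimensional and lie in degree zero.

Both spectral sequences therefore collapse at these pages, and $H(M,\partial)=\mathbb F$. Its nonzero class has:

- a representative $f\in\mathcal F^0M$ whose part $f_0$ of degree $i=0$ is a homotopy equivalence $[T]\to[T']$;
- a representative $g\in\mathcal G^0M$ whose part $g_0$ of degree $k=0$ is symmetric and represents a homotopy equivalence $\langle T\rangle\to\langle T'\rangle$.

There is only one nonzero class, so $f+g=\partial h$ for some $h\in M$.

**The action on link complexes.** Extend $\phi\in M$ by the identity outside $\Delta$ and apply the TQFT. This gives a map $\phi:C(D)\to C(D')$ with the same degrees, and $\tau\phi=\bar\phi\tau$. For $\phi$ of homological degree $i$, define
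$$\Phi(\phi)=\phi\,\tau^i,$$
and extend linearly. Since $\tau^2=1$ and $\tau$ commutes with $d$,
$$\partial\,\Phi(\phi)+\Phi(\phi)\,\partial=(d\phi+\phi d)\tau^i+(\phi+\bar\phi)\tau^{i+1}=\Phi(\partial\phi)\,\tau .$$
So $\Phi(f)$ and $\Phi(g)$ commute with $\partial$, and $\Phi(h)\tau$ is a homotopy between them. All these maps preserve $j$.

**The filtration $\mathcal F$.** The map $\Phi(f)$ is $\mathcal F$-filtered with leading term $f_0$. It is therefore an isomorphism on $E^2_{\mathcal F}$.

**The filtration $\mathcal G$.** The map $\Phi(g)$ is $\mathcal G$-filtered with leading term $\Phi(g_0)$. Classes in $E^2_{\mathcal G}(D)$ are represented by invariant vectors $x$, and on these $\Phi(g_0)x=g_0x$. Norms act as zero on this page, because $(\psi+\bar\psi)x=(1+\tau)\psi x$.

By Lemma 1, the complex $E^2_{\mathcal G}(D)$ is obtained from $\langle D\rangle$ by applying the TQFT and then $H(-,1+\tau)$ at each vertex. This is an additive functor. The map induced by $\Phi(g)$ is the image under this functor of the homotopy equivalence $\langle D\rangle\to\langle D'\rangle$ defined by $g_0$. So $\Phi(g)$ is an isomorphism on $E^3_{\mathcal G}$.

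Part 2 now follows from §2.1. Moreover, $\Phi(f)$ and $\Phi(g)$ induce the same map $H_\tau(D)\to H_\tau(D')$. By §2.1 applied to each of them, this map is an isomorphism carrying $\mathcal F^a$ onto $\mathcal F^a$ and $\mathcal G^b$ onto $\mathcal G^b$. This proves part 1. $\square$

## 5. Proof of Proposition 2

The two sides of a move are isotopic as ordinary tangles, so $[T]\simeq[T']$ by (B2). Call a complex *rigid* if the cohomology of its endomorphism complex is one-dimensional, spanned by the identity. It suffices to prove two statements for each move:

- $\langle T\rangle\simeq\langle T'\rangle$;
- for one side $T$ of the move, both $[T]$ and $\langle T\rangle$ are rigid.

### Step 0. Mirrors and orientations

Mirroring replaces $v$ by $1-v$ and $\kappa_c$ by $w_c-\kappa_c$. It therefore negates all gradings and turns all cobordisms upside down. This duality preserves homotopy equivalence and rigidity, so mirror images of moves need no separate treatment.

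Orientations enter only through the constants $n_\pm$ and $\kappa$. The changes in these constants under a move do not depend on the orientation:

- Under IR3, M1 and M3 they do not change.
- For R1 and IR1, the sign of a kink is independent of orientation, and $\tau$ always reverses an invariant arc.
- For R2 and IR2, each bigon has one crossing of each sign, and $\kappa$ increases by $1$.
- For M2, both $n_+$ and $n_-$ increase by $1$. The constant $\kappa$ goes from $0$ to $1$ for parallel strands, and from $\frac12$ to $\frac32$ for antiparallel strands.

So we may orient the strands of each move as we please.

### Step 1. The moves IR1, IR2 and IR3

For tangles and cobordisms in a disc off the axis, consider the *doubling* functor to $\widehat{\mathcal C}$:
$$q^ma\mapsto q^{2m}(a\sqcup\bar a),\qquad\phi\mapsto\phi\sqcup\bar\phi .$$
It is additive on morphisms, because the cross term $\phi\sqcup\bar\psi+\psi\sqcup\bar\phi$ is a norm. So it extends to direct sums and complexes, and it preserves homotopy equivalences.

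For a tangle $U$ in this disc, give $\tau U$ the image orientation. Doubling then takes $[U]$ to $\langle U\sqcup\tau U\rangle$. The three equivalences follow from (B2).

### Step 2. The moves R1 and R2

For a symmetric circle the delooping maps are symmetric, so (B3) holds in $\widehat{\mathcal C}$. By doubling, it also holds for a pair of exchanged circles, with $q^{\pm2}$ in place of $q^{\pm1}$ and pairs of saddles in place of saddles.

The usual proofs now apply. A positive kink on an invariant arc $a$ has complex $q(a\sqcup O)\to q^2a$ in degrees $0,1$. One cancellation leaves $a$. For R2 the complex is
$$q^{-1}e\longrightarrow 1\oplus(e\sqcup O)\longrightarrow qe$$
in degrees $-1,0,1$. Two cancellations leave $1$.

### Step 3. Rigidity

Consider adding one orbit of crossings between adjacent endpoints, in a collar of $\partial\Delta$. This defines a functor on the homotopy category of complexes over $\mathcal C$, and likewise over $\widehat{\mathcal C}$. Adding the opposite crossings gives an inverse functor, up to a grading shift. For $\mathcal C$ this follows from (B2), and for $\widehat{\mathcal C}$ it follows from R2 and IR2. These functors are thus equivalences, and they preserve rigidity.

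A crossingless tangle without circles is rigid by (B1). This covers one side of R1, R2, IR1 and IR2. Both sides of IR3, M1, M2 and M3 are built from such a tangle by adding orbits of crossings at the boundary. For IR3 and M3, follow the braid word. For M1 and M2, add the crossing on the axis first and the outer pair second. So all these tangles have rigid complexes in both categories.

We record a consequence.

**(∗)** *Let $1\to\bigoplus_r qe_r$ be a rigid complex over $\widehat{\mathcal C}$, with distinct symmetric $e_r$. Then every component of its differential is the saddle.*

Indeed, by (B1) each component is zero or the saddle, and there are no nonzero homotopies. If a component were zero, projection onto that $qe_r$ would be an endomorphism different from both $0$ and the identity.

### Step 4. The moves M1 and M2

Orient the strands from left to right, and suppress the factor $q^{n_+-n_-}$ common to both sides.

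For M1, the four symmetric resolutions give
$$\langle\sigma_1\sigma_2\sigma_1\rangle=\big(1\longrightarrow qe_2\oplus q^2e_1e_1\longrightarrow q^3e_1e_2e_1\big)$$
in degrees $0,1,2$. The tangle $e_1e_1$ contains one symmetric circle, so $q^2e_1e_1\cong q^3e_1\oplus qe_1$. The last map merges this circle into the third strand, so it takes $q^3e_1$ isomorphically onto $q^3e_1e_2e_1$.

Cancelling leaves $1\to qe_1\oplus qe_2$, and by (∗) both components are saddles. Exchanging the indices $1$ and $2$ shows that $\langle\sigma_2\sigma_1\sigma_2\rangle$ reduces to the same complex.

For M2, the four symmetric resolutions give
$$\langle\sigma\sigma^{-1}\sigma\rangle=\big(q^{-1}e\longrightarrow1\oplus q\,eee\longrightarrow q^2ee\big)$$
in degrees $-1,0,1$. Here $eee$ contains two exchanged circles and $ee$ contains one symmetric circle. Hence
$$q\,eee\cong q^3e\oplus q^{-1}e,\qquad q^2ee\cong q^3e\oplus qe .$$
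The first map splits off the pair of circles, so its component $q^{-1}e\to q^{-1}e$ is the identity. The second map merges the two circles, taking two undotted cups to one undotted cup. So its component $q^3e\to q^3e$ is the identity.

Cancelling both leaves $1\to qe$ in degrees $0,1$. By (∗) this is $\langle\sigma\rangle$.

### Step 5. The move M3

Put $J=sts$ and $e=e_2$, so that the move is $Jt\leftrightarrow tJ$. Resolve the extra crossing $t$. Up to a common shift, $\langle Jt\rangle$ and $\langle tJ\rangle$ are the cones of the saddle maps
$$\alpha:\langle J\rangle\to q\,\langle J\rangle e,\qquad\beta:\langle J\rangle\to q\,e\langle J\rangle .$$

We first compare the targets. In $J$ the two outer strands cross on the axis. One lies above the two middle strands and the other lies below them. In $Je$ the middle strands are joined into an invariant arch, which passes around this crossing and meets each of its four legs.

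Push the arch across the crossing by M1, and remove the two resulting bigons by IR2. What remains is the crossing of the outer strands, with a cap joining the middle endpoints at one end and a cup joining them at the other. The same two moves, performed from the other end, take $eJ$ to the same diagram.

The grading shifts agree in the two cases, since M1 changes none of $n_\pm,\kappa$ and IR2 changes them by fixed amounts. Steps 1 and 4 therefore give a degree-preserving homotopy equivalence
$$\theta:q\,\langle J\rangle e\to q\,e\langle J\rangle .$$

By Step 3, multiplication by $\langle J\rangle$ on either side is an equivalence of homotopy categories. The saddle is the only nonzero morphism $1\to qe$. So each of $\alpha$ and $\beta$ represents the only nonzero homotopy class with its source and target. Thus $\theta\alpha\simeq\beta$, and the two cones are homotopy equivalent.

This proves Proposition 2, and with it the theorem. $\square$
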